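\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\les}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Finite energy solutions and inviscid limit for the Euler--Korteweg system in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct weak solutions of the Euler--Korteweg system on the line and on the circle, for general capillarity and pressure laws and for initial data away from the vacuum which have only finite energy. They are strong limits, in the energy space, of solutions of the Navier--Stokes--Korteweg system with vanishing viscosity, and they conserve the energy. They exist as long as the density does not degenerate. They are global when the energy is below an explicit threshold, which is infinite for a range of power laws. The proof relies on an effective velocity with a complex coefficient. After a change of variable and of gauge, this velocity solves a Schr\"odinger equation for which we control the flux of energy towards high frequencies.
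\end{abstract}

\section{Introduction}
A Korteweg fluid is a compressible fluid whose free energy contains the square of the density gradient. Such models (see Dunn and Serrin \cite{DS}) describe liquid--vapor flows with diffuse interfaces, as well as superfluids. On $\X=\R$ or $\X=\T=\R/\mathbb{Z}$ the equations are:
\begin{equation}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x\big(\rho u^2+P(\rho)\big)=2\mu\,\p_x\big(\eta(\rho)\p_xu\big)+\p_x\mathcal{S},\\
\mathcal{S}=\p_x\big(\rho\kappa(\rho)\p_x\rho\big)-\frac12\big(3\kappa(\rho)+\rho\kappa'(\rho)\big)(\p_x\rho)^2.
\end{cases}
\label{NSK}
\end{equation}
The density $\rho$ takes its values in an open interval $\cI\subset(0,+\infty)$, and $u$ is the velocity. The capillarity $\kappa>0$, the viscosity law $\eta>0$ and the pressure $P$ are smooth on $\cI$. For $\mu>0$ this is the Navier--Stokes--Korteweg system, and for $\mu=0$ the Euler--Korteweg system. The pressure need not be monotone. We only assume that $\rho\Pi''(\rho)=P'(\rho)$ for some function $\Pi\geq0$. Smooth solutions then satisfy:
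\begin{equation}
\frac{d}{dt}E(\rho,u)=-2\mu\int\eta(\rho)(\p_xu)^2dx,\qquad
E(\rho,u)=\int\Big(\frac12\rho u^2+\frac12\kappa(\rho)(\p_x\rho)^2+\Pi(\rho)\Big)dx.
\label{energy}
\end{equation}

Let us recall what is known when $\mu=0$. Local smooth solutions were constructed by Benzoni-Gavage, Danchin and Descombes \cite{BDD1,BDD2}, and in the periodic case by Berti, Maspero and Murgante \cite{BMM}. Audiard and Haspot \cite{AH} obtained global solutions for small irrotational data in dimension at least three. Finite energy weak solutions are known in two cases where the system is semilinear in suitable variables. If $\rho\kappa(\rho)$ is constant, the Madelung transform leads to a nonlinear Schr\"odinger equation (see Antonelli and Marcati \cite{AM}, and \cite{AMZ}). If $\rho^5\kappa(\rho)$ is constant, one finds in mass coordinates a Boussinesq equation (see \cite{Lin}).

For other laws, in particular for constant capillarity, the existence of global weak solutions is listed as open, even in one dimension, in \cite{Pes}. The obstacle is the term $(\p_x\rho)^2$, which the energy bounds only in $L^1$. Weaker notions have been introduced for this reason, such as the dissipative solutions of Bresch, Gisclon and Lacroix-Violet \cite{BGL} and the energy-variational solutions of Eiter, Lasarzik and \'Sliwi\'nski \cite{ELS}. The convex integration solutions of \cite{DFM} require several space dimensions. For $\mu>0$, finite energy solutions in one dimension were constructed by Germain and LeFloch \cite{GL}, with a compactness of $\p_x\rho$ that comes from the viscosity.

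Our starting point is the device used by Haspot in \cite{Has}, following \cite{BD,Ju,AS}. When $\eta(\rho)=\rho$ and $\kappa(\rho)=\kappa_0^2/\rho$, he considers the effective velocity $u+c\nabla\ln\rho$, where $c$ is a root of $c^2-2\mu c+\kappa_0^2=0$. This choice cancels the third order term. After multiplication by $\rho$, the effective velocities solve heat equations with constant coefficients, which can be treated at very low regularity by the Duhamel formula. In \cite{Has} the roots are real. In the inviscid limit they are complex, and for general laws they depend on the density, so we take:
\begin{equation}
z=u+c(\rho)\,\p_x\ln\rho,\qquad c^2-2\mu\frac{\eta(\rho)}{\rho}\,c+\rho\kappa(\rho)=0,\qquad \im c<0.
\label{defz}
\end{equation}
For $\mu=0$ this is, up to conjugation, the complex velocity of \cite{BDD1,BDD2}. We multiply $z$ by a power of the dispersion coefficient and by a phase, and we change the space variable. The result is a Schr\"odinger equation whose principal part does not depend on space and whose quadratic derivative terms have disappeared, up to viscous errors.

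Our goal is to prove that the $L^2$ norm of $z$ cannot escape to high frequencies as $\mu\to0$. For comparison, Ifrim and Tataru \cite{IT} solve cubic quasilinear Schr\"odinger equations on the line for small data in $H^s$, $s>1$, and conjecture that generic ill-posedness occurs for $s<1$. Our energy space corresponds to $s=1$. Moreover our equation is quadratic, the data are large, and on the circle there is no local smoothing.

Several of our tools are classical. The gauge transform is of the kind used in \cite{HO,Tao}, and the change of variable is used in \cite{BP,IT}. We apply dispersive estimates on time intervals of length $1/N$ at frequency $N$, as in \cite{BGT,KTz}, and we combine them with energy estimates as in \cite{KT,IKT,Mol}. Nonresonant terms are integrated by parts in time \cite{Sha}. We conclude with a Gronwall inequality on the defect of compactness, in the spirit of \cite{Lions}.

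\subsection{Mathematical results}
\begin{definition}
A pair $(\rho_0,u_0)$ has finite energy if $\rho_0$ takes its values in a compact subset of $\cI$, $\p_x\rho_0$ and $u_0$ are in $L^2(\X)$, and $\Pi(\rho_0)\in L^1(\X)$. It is smooth if in addition $\p_x\rho_0$ and $u_0$ are in $H^m(\X)$ for every $m$.

A conservative solution on $[0,T^*)$ with data $(\rho_0,u_0)$ is a solution $(\rho,u)$ of (\ref{NSK}) with $\mu=0$, in the sense of distributions, with the following properties. For every $T<T^*$, the set $\rho([0,T]\times\X)$ lies in a compact subset of $\cI$ and $(\rho-\rho_0,u)\in C([0,T],H^1\times L^2)$. Moreover $(\rho,u)(0)=(\rho_0,u_0)$, and $E(\rho,u)$ is constant in time.
\end{definition}

\begin{theorem}
Let $(\rho_0,u_0)$ have finite energy. Let $\mu_n>0$ tend to $0$, and let $(\rho_0^n,u_0^n)$ be smooth data such that $(\rho^n_0-\rho_0,u^n_0-u_0)\to0$ in $H^1\times L^2$. Then there exist $T^*\in(0,+\infty]$, a conservative solution $(\rho,u)$ on $[0,T^*)$ with data $(\rho_0,u_0)$, and a subsequence, with the following properties.

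For every $T<T^*$ and $n$ large, the smooth solution $(\rho_n,u_n)$ of (\ref{NSK}) with $\mu=\mu_n$ and data $(\rho_0^n,u_0^n)$ exists on $[0,T]$, and:
\begin{equation}
\sup_{[0,T]}\big(\|\rho_n-\rho\|_{H^1}+\|u_n-u\|_{L^2}\big)+\mu_n\int_0^T\|\p_xu_n\|_{L^2}^2\,dt\longrightarrow0.
\label{conv}
\end{equation}
If $T^*<+\infty$, then $\rho([0,T^*)\times\X)$ is not contained in any compact subset of $\cI$.
\label{theo1}
\end{theorem}

\begin{remark}
Mollification provides a sequence $(\rho_0^n,u_0^n)$ for any finite energy data. No relation is required between $\mu_n$ and the speed of convergence of the data, nor between $\eta$ and $\kappa$. In particular both may be constant.
\end{remark}

We now give a global result. On $\R$ we assume that $\rho_0$ has limits $\rho_\pm$ at $\pm\infty$, and on $\T$ we set $\rho_\pm=\int_\T\rho_0\,dx$. Let $\Phi$ be a primitive of $\sqrt{2\kappa\Pi}$, and:
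$$
E_*=\min\Big(\Phi(\rho_-)+\Phi(\rho_+)-2\inf_\cI\Phi,\;\;2\sup_\cI\Phi-\Phi(\rho_-)-\Phi(\rho_+)\Big)\in[0,+\infty].
$$

\begin{theorem}
If $E(\rho_0,u_0)<E_*$, then $T^*=+\infty$ in Theorem \ref{theo1}. In particular the Euler--Korteweg system has a global conservative solution with data $(\rho_0,u_0)$, whose density remains in a fixed compact subset of $\cI$.
\label{theo2}
\end{theorem}

\begin{corollary}
Let $\cI=(0,+\infty)$, $\rho_\pm=1$, $\kappa(\rho)=\rho^\beta$, $P(\rho)=\rho^\gamma$ with $\gamma>1$, and $\Pi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}$. If $-2-\gamma\leq\beta\leq-2$, all finite energy data have a global conservative solution. If $\beta>-2$, which includes constant capillarity, the same holds when:
$$E(\rho_0,u_0)<2\int_0^1\sqrt{2r^\beta\,\Pi(r)}\,dr.$$
\label{cor1}
\end{corollary}

\begin{remark}
Theorem \ref{theo2} covers phase transitions. If $\Pi$ vanishes exactly at two densities $\rho_-\neq\rho_+$, the static interface joining them has energy $|\Phi(\rho_+)-\Phi(\rho_-)|$, which is strictly less than $E_*$.
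\end{remark}

\begin{remark}
We do not prove uniqueness, and we do not continue the solutions once the vacuum is reached. The vacuum can appear in finite time from smooth positive data, already in the quantum case (see \cite{Aud}).
\end{remark}

\section{Proof of Theorem \ref{theo1}}
We first consider a single smooth solution with $\mu>0$. We fix a compact interval $\cK\subset\cI$, a time $T$ and a bound $E_0$ for the energy. Unless otherwise stated, the constants in $\les$ and $O(\cdot)$ depend only on $\cK$, $T$, $E_0$ and the constitutive laws. We write $\|\cdot\|_p$ for the $L^p$ norm in space, $f^+=f$ and $f^-=\bar f$.

\subsection{The effective velocity}
Let $y$ be the mass coordinate, defined by $dy=\rho\,dx-\rho u\,dt$ and $y(0,0)=0$. We set $\tau=1/\rho$, $p(\tau)=P(\rho)$, $\nu(\tau)=\rho\eta(\rho)$ and $\tilde\kappa(\tau)=\rho^5\kappa(\rho)$. From now on a prime on a function of $\tau$ denotes $\p_\tau$, and a dot denotes the time derivative at fixed $y$. The system (\ref{NSK}) becomes:
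$$
\dot\tau=u_y,\qquad \dot u+p_y=2\mu(\nu u_y)_y-\Big(\tilde\kappa\tau_{yy}+\frac12\tilde\kappa'\tau_y^2\Big)_y.
$$
We take $\mu\leq\mu_0(\cK)\leq1$, so that $2\mu^2\nu^2\leq\tilde\kappa$ for $\rho$ in a neighborhood of $\cK$. The effective velocity (\ref{defz}) is then:
$$
z=v+iw,\qquad v=u-\mu\nu\tau_y,\qquad w=a\tau_y,\qquad a=\sqrt{\tilde\kappa-\mu^2\nu^2}.
$$
Since $\tilde\kappa\tau_{yy}+\frac12\tilde\kappa'\tau_y^2=aw_y+\mu^2\nu(\nu\tau_y)_y$, we have:
\begin{equation}
\dot u=-(aw_y)_y-p_y+\mu\Sigma_y,\qquad \Sigma=\nu(u+v)_y.
\label{equ}
\end{equation}
The time derivatives of $\nu\tau_y$ and $w$ are $(\nu u_y)_y$ and $(au_y)_y$. With $q=(\nu/a)'$ we deduce:
\begin{equation}
\dot z=\big((ia+\mu\nu)z_y\big)_y+i\mu(qw^2)_y-p_y.
\label{eqz}
\end{equation}

\begin{proposition}
Let $0<\mu\leq\mu_0(\cK)$, and consider smooth data with density in $\cK$ and energy at most $E_0$. There is a unique smooth local solution, and it can be continued as long as its density stays in $\cK$. If the density stays in $\cK$ on $[0,T]$, then:
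\begin{equation}
\sup_{[0,T]}\|z\|_2^2+\mu\int_0^T\|z\|_{H^1}^2dt\les1,\qquad
\sup_{x\in\X}|\rho(t,x)-\rho(t',x)|\les|t-t'|^{1/4}.
\label{basic}
\end{equation}
For $|t-t'|\leq1$ the last constant does not depend on $T$.
\label{prop1}
\end{proposition}
\pf The existence part is classical, and we recall the argument. Set $\vartheta=\int^\tau a$, so that $\dot\vartheta=av_y+\mu(\nu w_y+qw^2)$. Together with (\ref{eqz}), this is a closed system for $(\vartheta,z)$, and it preserves the constraint $\vartheta_y=w$. The equation (\ref{eqz}) is strongly parabolic. The usual iteration therefore gives, for $m\geq2$, a unique local solution with $z\in C_tH^m\cap L^2_tH^{m+1}$ and $\vartheta-\vartheta(0)\in C_tH^m$.

The bound on $\|z\|_2$ follows from (\ref{energy}). Multiplying (\ref{eqz}) by $\bar z$, we get:
$$
\frac12\frac{d}{dt}\|z\|_2^2+\mu\int\nu|z_y|^2dy\les1+\mu\|z\|_{H^1}^{3/2},
$$
which gives the first estimate in (\ref{basic}). Since $\tau_y=w/a$, differentiating (\ref{eqz}) gives $\frac{d}{dt}\|z\|_{H^1}^2\leq C_\mu(1+\|z\|_\infty^4)\|z\|_{H^1}^2$. Here $\|z\|_\infty^4\les\|z\|_{H^1}^2$ is integrable in time, so $z$ stays bounded. The Moser inequalities then give $\frac{d}{dt}\|z\|_{H^m}^2\leq C_{\mu,m}(\|z\|_\infty)\|z\|_{H^m}^2$, and the solution can be continued.

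Finally, in the variable $x$, the function $\rho(t)-\rho(t')$ is $O(|t-t'|)$ in $H^{-1}$ and its derivative is bounded in $L^2$. Interpolation gives the last estimate. \fin

Until Section \ref{secfin}, we consider a smooth solution whose density stays in $\cK$ on $[0,T]$.

\subsection{Reduction to a Schr\"odinger equation}
We set $L(t)=\int a^{-1/2}dy$ (over one period) if $\X=\T$, and $L=1$ if $\X=\R$. In the first case $\dot L=-\int(a^{-1/2})''\tau_yu\,dy$. Hence $L$, $1/L$ and $\dot L$ are bounded. We introduce the following functions of $(\tau,L)$:
$$
\lambda=L^{-2},\qquad \ell=L\sqrt a,\qquad b=(1/\ell)',\qquad g=\frac{b}{2\lambda\ell}.
$$
Let $k(t)=\int gu\,dy$ if $\X=\T$, and $k=0$ if $\X=\R$. We define a new space variable $s\in\X$, a phase $\Theta$ and a new unknown $\psi(t,s)$ by:
\begin{equation}
s_y=\frac1\ell,\quad\int_0^1s(t,y)\,dy=0,\qquad \Theta_y=gu-\frac k\ell,\qquad \psi=\sqrt\ell\,e^{i\Theta}z.
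\label{defpsi}
\end{equation}
On the circle, $\Theta$ and $\psi$ are $1$-periodic in $s$. The phase is defined up to a function of time, which is chosen below. We have $\|\psi\|_{L^2(ds)}=\|z\|_{L^2(dy)}$, and $1+\|\psi\|_{H^1}$ is comparable to $1+\|z\|_{H^1}$. By (\ref{basic}):
\begin{equation}
\sup_{[0,T]}\|\psi\|_2\les1,\qquad \int_0^TG_0^2\,dt\les1,\quad\mbox{where}\quad G_0=\sqrt\mu\,(1+\|\psi\|_{H^1}).
\label{G0}
\end{equation}
The subscript $t$ now denotes the time derivative at fixed $s$. We write $\p_s^{-1}f=\int_{-\infty}^sf$ on $\R$. On $\T$, $\p_s^{-1}f$ is the primitive of $f-\int_\T f$ with zero mean.

\begin{proposition}
The function $\psi$ satisfies $\psi_t-i\lambda\psi_{ss}=F$, with:
\begin{equation}
F=-V\psi_s-\frac12V_s\psi-i(Q+U)\psi+f+\mu(\theta\psi_s)_s+\mu R.
\label{eqpsi}
\end{equation}
The functions $V$, $Q$, $U$, $\theta$ are real, and the following properties hold.
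\begin{enumerate}
\item[(i)] $\|V\|_\infty\les1$, $\;V_s=\re(\alpha_1\psi^2)+\mu\alpha_2|\psi|^2-\dot L/L$, and $Q=\re(\alpha_3\psi^2)+\alpha_4|\psi|^2$.
\item[(ii)] $U=\p_s^{-1}(\mathcal C+\mathcal R)$, where $\mathcal C$ is a finite sum of terms $\alpha\psi^\pm\psi^\pm\psi^\pm$ and $\|\mathcal R\|_1\les1+G_0$.
\item[(iii)] $f=d_1\psi+d_2\bar\psi$ with $\|d_j\|_\infty+\|\p_sd_j\|_2\les1$. Moreover $1\les\theta\les1$ and $|R|\les(1+|\psi|)(|\psi_s|+|\psi|+|\psi|^2)$.
\item[(iv)] Each coefficient $\alpha$ in (i) and (ii) satisfies:
\begin{equation}
\begin{gathered}
\|\alpha\|_\infty+\|\alpha_s\|_2\les1,\qquad \alpha_t=\p_sr_1+r_2+r_3U,\\
|r_1|\les|\psi|,\qquad|r_2|\les1+|\psi|^2,\qquad|r_3|\les1.
\end{gathered}
\label{adm}
\end{equation}
\end{enumerate}
\label{prop2}
\end{proposition}
\pf Let $W=\dot s$, $Z=\sqrt\ell\,z$ and $r=\frac{\ell_s}{2\ell}=-\frac{bw}{2\lambda}$. Since $a=\lambda\ell^2$ and $\dot\ell=-\ell W_s$, we have:
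$$
\sqrt\ell\,\dot z=Z_t+WZ_s+\frac12W_sZ,\qquad \sqrt\ell\,(az_y)_y=\lambda\big(Z_{ss}-(r_s+r^2)Z\big).
$$
Substituting $Z=e^{-i\Theta}\psi$, we obtain:
\begin{equation}
\begin{gathered}
\sqrt\ell\,e^{i\Theta}\big(\dot z-i(az_y)_y\big)=\psi_t-i\lambda\psi_{ss}+V\psi_s+\frac12V_s\psi+i\,\mathcal U\psi,\\
V=W-2\lambda\Theta_s=W-bu+2\lambda k,\qquad \mathcal U=-\dot\Theta+\lambda(\Theta_s^2+r_s+r^2).
\end{gathered}
\label{conj}
\end{equation}

We begin with $V$. From $W_y=bu_y-\dot L/(L\ell)$ we get:
$$
V_s=-\frac{\ell b'}{a}\,uw-\frac{\dot L}{L},\qquad\mbox{and}\qquad uw=\frac12\im z^2+\frac{\mu\nu}{2a}\big(|z|^2-\re z^2\big).
$$
This is the form stated in (i). In particular $\|V_s\|_1\les1$. Since $\int_0^1W\,dy=0$, the integral $\int_0^1V\,dy$ is bounded, and so is $V$.

Next we compute $\dot\Theta$. We have $\dot\Theta_y=g'uu_y+g\dot u+\dot L\,u\,\p_Lg-\dot k/\ell-kW_y$. We insert (\ref{equ}) and use:
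$$
g(aw_y)_y=(gaw_y)_y-g'ww_y,\qquad gaw_y=\frac b2w_s,\qquad W_y=V_y+(bu)_y.
$$
If $p_1$ is a primitive of $gp'$ with respect to $\tau$, we find:
\begin{equation}
\dot\Theta=-\frac b2w_s+\frac{g'}{2}(u^2+w^2)-kbu-p_1+\mu g\Sigma-U,
\label{Thetadot}
\end{equation}
where $U_s=\mathcal C+\mathcal R+\dot k$, with:
$$
\mathcal C=\frac{\ell g''}{2a}\,w(u^2+w^2),\qquad \mathcal R=\mu\frac{\ell g'}{a}\,w\Sigma-\ell\dot L\,u\,\p_Lg+kV_s.
$$
On $\R$ we have $\dot L=k=0$, and on $\T$ the function $U$ is periodic. Adding a suitable function of time to $\Theta$, we thus obtain $U=\p_s^{-1}(\mathcal C+\mathcal R)$. Since $|\Sigma|\les|z_y|+|z|^2$, (ii) follows.

We now insert (\ref{Thetadot}) in (\ref{conj}), with $\lambda r_s=-\frac b2w_s-\frac{\ell b'}{2a}w^2$ and $\lambda\Theta_s^2=\frac{b^2u^2}{4\lambda}-kbu+\lambda k^2$. The terms in $w_s$ cancel, and so do the terms $kbu$:
$$
\mathcal U=Q+U+p_1+\lambda k^2-\mu g\Sigma,\qquad Q=\Big(\frac{b^2}{4\lambda}-\frac{g'}2\Big)(u^2+w^2)-\frac{\ell b'}{2a}w^2.
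$$
We set $f=-\sqrt\ell\,e^{i\Theta}p'w/a-i(p_1+\lambda k^2)\psi$ and $\theta=\nu/\ell^2$. By (\ref{eqz}), the identity (\ref{eqpsi}) holds with:
$$
R=\sqrt\ell\,e^{i\Theta}\big((\nu z_y)_y+i(qw^2)_y\big)-(\theta\psi_s)_s+ig\Sigma\psi.
$$
The second derivatives of $\psi$ cancel in $R$. The first and second derivatives of $\sqrt\ell\,e^{i\Theta}$ are $O(1+|\psi|)$ and $O(1+|\psi|^2+|\psi_s|)$. This gives (iii).

Finally each coefficient has the form $\alpha=\alpha_0(\tau,L)e^{ij\Theta}$ with $|j|\leq3$. The first bound in (\ref{adm}) follows, since $\tau_s$ and $\Theta_s$ are bounded in $L^2$. We have $\alpha_t=\dot\alpha-W\alpha_s$ and $|W\alpha_s|\les1+|\psi|^2$. By $\dot\tau=u_y$ and (\ref{Thetadot}), $\dot\alpha$ is the sum of $-ij\alpha U$, of terms $O(1+|\psi|^2)$, and of terms $\tilde\alpha z_s^\pm$ with $\tilde\alpha$ of the same form as $\alpha$. Writing $\tilde\alpha z^\pm_s=(\tilde\alpha z^\pm)_s-\tilde\alpha_sz^\pm$, we obtain (iv). \fin

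We call \emph{admissible} any function $\alpha$ satisfying (\ref{adm}). If $\alpha$ is admissible, so is $\alpha/\lambda$. The same holds for $\zeta\alpha$ when $\zeta=\zeta(s)$ and $\|\zeta\|_{W^{1,\infty}}+\|\zeta_s\|_2\les1$. We also note that (iii) and (\ref{G0}) give:
\begin{equation}
\|R\|_{L^1+L^2}\les1+\|\psi\|_{H^1},\qquad \mu\int_0^T\|R\|_2\,dt\les\mu^{1/4}\int_0^TG_0^{3/2}dt\les\mu^{1/4}.
\label{estR}
\end{equation}

\begin{remark}
If $\X=\R$, $\kappa=1/\rho$ and $\mu=0$, then $b=1$ and $g=\tau/2$, so that $V_s=Q=U=0$. In this case $\psi$ is a multiple of the derivative of the Madelung wave function.
\end{remark}

\subsection{Dispersive estimates}
The letters $K,M,N$ denote dyadic integers, and $D=-i\p_s$. Let $\chi\in C_c^\infty(-2,2)$ be even, with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. We set $S_N=\chi(D/N)$, $\D_1=S_1$, and $\D_N=S_N-S_{N/2}$ for $N\geq2$. Let $N_*$ be the dyadic integer in $[\mu^{-4/3},2\mu^{-4/3})$. We fix an absolute constant $\delta\leq2^{-7}$, which is a power of $2$ and is small enough for the proof of Proposition \ref{prop5}. We define:
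$$
e_N(t)=N^{-1/2}+\sum_M\min\Big(\frac MN,\frac NM\Big)^{1/2}\|\D_M\psi(t)\|_2,\qquad A_N(t)=1+\|S_{2N/\delta}\psi(t)\|_\infty.
$$
The Young and Bernstein inequalities give:
\begin{equation}
\sum_Ne_N^2\les1,\qquad e_M\leq\max\Big(\frac MN,\frac NM\Big)^{1/2}e_N,\qquad A_N\les N^{1/2}e_N.
\label{env}
\end{equation}
Moreover $\|S_M\psi\|_\infty\les A_N$ for $M\leq2N/\delta$.

Let $\chi_0\in C_c^\infty(-1,1)$ satisfy $\sum_{j\in\mathbb Z}\chi_0(\cdot-j)=1$. For $2\leq N\leq N_*$, a \emph{piece at scale $N$} is a function:
$$
\omega=\chi_0\Big(\frac{D}{\delta N}-j\Big)\tilde\psi(t,\cdot+h),\qquad\tilde\psi\in\{S_{N/2}\psi,\D_N\psi\},\quad|j|\leq3/\delta,\quad h\in\R.
$$
Its \emph{center} is $x_\omega=j\delta$. Its spectrum lies in $[-2N,2N]$ and within $\delta N$ of $Nx_\omega$. We have $\|\omega\|_2\les1$ and $\|\omega\|_\infty\les A_N$. We say that $\omega$ is \emph{high} if $|x_\omega|\geq2\delta$, and then $\|\omega\|_2\les e_N$. Two pieces are \emph{separated} if their centers differ by at least $4\delta$, and then at least one of them is high.

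We shall use the following decomposition. If $\Lambda$ is multilinear and all its arguments are set equal, then $\Lambda(S_N\psi)-\Lambda(S_{N/2}\psi)$ is a sum of boundedly many terms $\Lambda(\omega_1,\omega_2,\dots)$. The $\omega_j$ are pieces at scale $N$ with $h=0$, and their centers $x_j$ satisfy:
\begin{equation}
\max_j|x_j|\geq\frac12-\delta.
\label{top}
\end{equation}

Let $B_N(t)$ be the sum of $\|\omega\omega'\|_2$ over the separated pairs of pieces at scale $N$ with $h=0$. We set:
$$
G=1+G_0+\Big(\sum_{2\leq N\leq N_*}B_N^2\Big)^{1/2}.
$$
A cubic expression in $\psi$ is not controlled by $\|\psi\|_2$. We first show that its low frequencies are controlled by $G$.

\begin{proposition}
Let $\alpha$ be admissible. For all $M$, for all $N\leq4N_*$, and at every time:
\begin{align}
\|S_M(\alpha\psi^\pm\psi^\pm\psi^\pm)\|_1+\|\p_sS_MU\|_1+\|S_MU\|_\infty&\les A_M+G,\label{cubic}\\
\|S_NF\|_2&\les Ne_N+N^{5/8}G.\label{force}
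\end{align}
\label{prop3}
\end{proposition}
\pf Let $\Lambda(\psi)=\alpha\psi^\pm\psi^\pm\psi^\pm$ and $M'=\min(2M/\delta,N_*)$. We have $\|\Lambda(S_{M'}\psi)\|_1\les A_M$, and:
$$\|\Lambda(\psi)-\Lambda(S_{N_*}\psi)\|_1\les\|\psi-S_{N_*}\psi\|_\infty\les N_*^{-1/2}\|\psi\|_{H^1}\leq G_0.$$
It remains to bound $S_M(\alpha\omega_1^\pm\omega_2^\pm\omega_3^\pm)$ for pieces at scale $N$ satisfying (\ref{top}), with $2M/\delta<N\leq N_*$.

Assume first that $|\sum\pm x_j|>5\delta$. The product of the pieces has its spectrum in $\{|\xi|>2\delta N\}$, so we may replace $\alpha$ by:
\begin{equation}
\alpha^N=\Big(1-\chi\Big(\frac{2D}{\delta N}\Big)\Big)\alpha,\qquad\mbox{with}\quad\|\alpha^N\|_2\les N^{-1}.
\label{alphaN}
\end{equation}
The $L^1$ norm is then $O(N^{-1}A_N^2)=O(e_N^2)$.

Assume now that $|\sum\pm x_j|\leq5\delta$, with $|x_1|\geq|x_2|\geq|x_3|$. By (\ref{top}), $\omega_2$ is high. Moreover $|x_1|-|x_3|\geq4\delta$, since otherwise $\sum\pm x_j$ would be within $8\delta$ of an odd multiple of $x_1$. Thus $\omega_1$ and $\omega_3$ are separated, and the $L^1$ norm is $O(e_NB_N)$. Summing over $N$, we obtain the bound for the first term of (\ref{cubic}). The bounds on $U$ follow from Proposition \ref{prop2} (ii).

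By (\ref{env}), it suffices to prove (\ref{force}) with $\D_N$ in place of $S_N$. We write $V\psi_s+\frac12V_s\psi=(V\psi)_s-\frac12V_s\psi$, and we claim that $\|\D_N(V\psi)\|_2\les e_N$. This is clear for $N\leq16$. For larger $N$, the part $S_{N/16}V$ contributes $O(e_N)$ because $V$ is bounded. For $M\geq N/8$ we use $\|\D_MV\|_2\les M^{-1/2}\|V_s\|_1\les M^{-1/2}$. The blocks with $M\leq16N$ contribute $O(N^{-1/2}A_N)$. The other ones interact only with frequencies of $\psi$ comparable to $M$. By the Bernstein inequality they contribute at most:
$$C\sum_{M>16N}N^{1/2}M^{-1/2}\sum_{M/4\leq M'\leq4M}\|\D_{M'}\psi\|_2\les e_N.$$
This proves the claim, so that $\|\D_N(V\psi)_s\|_2\les Ne_N$.

By (\ref{cubic}) and the Bernstein inequality, $V_s\psi$ and $Q\psi$ contribute $O(N^{1/2}(A_N+G))$. Next, (\ref{cubic}) gives $\|\D_MU\|_2\les e_M+M^{-1/2}G$ for $M\geq2$, whence:
$$
\|\D_N(U\psi)\|_2\les\|S_{16N}U\|_\infty+N^{1/2}\sum_{M>16N}\big(e_M+M^{-1/2}G\big)e_M\les N^{1/2}G.
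$$
The term $f$ is bounded in $L^2$. By (\ref{estR}), the viscous terms contribute $O(\sqrt\mu\,NG_0)$. This is $O(N^{5/8}G)$, since $\mu\les N^{-3/4}$ for $N\leq4N_*$. \fin

We recall two linear estimates. For a time interval $I$ with $|I|\leq1/N$, set:
$$\|\omega\|_I=\inf_{t\in I}\|\omega(t)\|_2+\|\omega_t-i\lambda\omega_{ss}\|_{L^1(I,L^2)}.$$
Let $\omega$ and $\omega'$ have their spectra in $[-2N,2N]$. Then:
\begin{equation}
\|\omega\|_{L^4(I,L^\infty)}\les\|\omega\|_I,\qquad \|\omega\omega'\|_{L^2(I\times\X)}\les N^{-1/2}\|\omega\|_I\|\omega'\|_I,
\label{linear}
\end{equation}
where for the second estimate the spectra must lie in two intervals at distance at least $\delta N$.

These estimates are well known (see \cite{BGT,MV} for the circle), and the proof is short. By a change of time and the Duhamel formula, it suffices to consider free solutions with $\lambda=1$. The first estimate follows by the $TT^*$ argument from the bound $C|t|^{-1/2}$ on the truncated Schr\"odinger kernel. On $\T$ this bound holds for $|t|\les1/N$, because the van der Corput estimate gives $C(N|t|^{1/2}+|t|^{-1/2})$. For the second estimate, fix the frequency $\xi$ of the product. The phase $\xi_1^2+(\xi-\xi_1)^2$ is monotone in $\xi_1$, with derivative at least $2\delta N$ in modulus. One concludes with the Plancherel theorem in time on $\R$, and with the Ingham inequality on $\T$.

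\begin{proposition}
We have, for every $N$:
\begin{equation}
\int_0^TG^2dt\les1,\qquad\int_0^TA_N^4\,dt\les N.
\label{disp1}
\end{equation}
If $\omega,\omega'$ are separated pieces at scale $N$ and $1/N\leq t\leq T$, then:
\begin{equation}
\int_0^t\|\omega\omega'\|_2^2\,dt'\les\int_0^te_N^2\,dt'+N^{-1/2}.
\label{disp2}
\end{equation}
\label{prop4}
\end{proposition}
\pf For an interval $J\subset[0,T]$, set $Y_J=\int_JG^2dt$. Let $\omega$ be a piece at scale $N$ and let $|I|\leq1/N$. By (\ref{force}):
\begin{equation}
\|\omega\|_I^2\les1+N^{1/4}Y_I.
\label{normI}
\end{equation}
If $\omega$ is high and $|I|\geq1/(2N)$, we have more precisely $\|\omega\|_I^2\les N\int_Ie_N^2dt+N^{1/4}Y_I$. An interval $J$ with $|J|\geq1/N$ can be divided into intervals of this kind. Applying (\ref{linear}) on each of them, and using $N\int_Ie_N^2dt\les1$, we obtain for separated pieces:
\begin{equation}
\int_J\|\omega\omega'\|_2^2\,dt\les\int_Je_N^2\,dt+N^{-1/2}(1+Y_J)^2.
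\label{boot}
\end{equation}
For $N<1/|J|$ we simply use $B_N^2\les N$. Summing over $N$ and using (\ref{G0}), we get for $|J|\leq1$:
$$Y_J\leq C_1+C_1|J|^{1/2}(1+Y_J)^2.$$
Since $Y_J$ is continuous with respect to the endpoints of $J$, we have $Y_J\leq2C_1$ whenever $|J|^{1/2}(1+2C_1)^2<1$. Covering $[0,T]$ by such intervals gives the first estimate of (\ref{disp1}). Then (\ref{disp2}) follows from (\ref{boot}).

If $2N/\delta\leq N_*$, the second estimate of (\ref{disp1}) follows from (\ref{linear}) and (\ref{normI}) at scale $2N/\delta$, by summing over $O(N)$ intervals. Otherwise we use $\int_0^T\|\psi\|_\infty^4dt\les\mu^{-1}\les N$. \fin

\subsection{The flux of energy}
Let $2\leq K\leq N_*$ and $1/K\leq t\leq T$. We set $\cM=S_K^2$, with symbol $m(\xi)=\chi^2(\xi/K)$, and:
$$
\mathcal Z=\sum_{N\geq K}\int_0^te_N^2\,dt'+K^{-1/4}+K\mu^{1/4}.
$$
In this subsection $\iint$ denotes the integral over $[0,t]\times\X$.

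\begin{proposition}
Let $\alpha$ be admissible and let $h,h'\in\R$. Let $\Lambda$ be one of the two forms:
$$
\Lambda_1(\psi)=\iint\alpha\,\psi^2\,\psi(\cdot+h)\,\bar\psi(\cdot+h'),\qquad \Lambda_2(\psi)=\iint\alpha\,|\psi|^2\im(\psi\,\overline{\cM\psi}).
$$
Then $|\Lambda(\psi)-\Lambda(S_{K/2}\psi)|\les\mathcal Z$, uniformly in $h$ and $h'$.
\label{prop5}
\end{proposition}
\pf The frequencies above $N_*$ are controlled by the dissipation:
$$
|\Lambda(\psi)-\Lambda(S_{N_*}\psi)|\les\int_0^TN_*^{-1}\|\psi\|_{H^1}\|\psi\|_\infty^2\,dt'\les(\mu N_*)^{-1}\leq\mu^{1/3}.
$$
Let now $K\leq N\leq N_*$, and let $\omega_1,\dots,\omega_4$ be pieces at scale $N$ satisfying (\ref{top}). The translations $h,h'$ are included in the pieces. We set $\pi=\prod_j\omega_j^{\epsilon_j}$, with $\epsilon=(+,+,+,-)$ for $\Lambda_1$ and $\epsilon=(+,-,+,-)$ for $\Lambda_2$. We denote by $\pi[\Gamma]$ the expression obtained by inserting in this product a Fourier multiplier $\Gamma(\xi_1,\dots,\xi_4)$, where $\xi_j$ is the frequency of $\omega_j$. The symbol of $\Lambda_1$ is $\Gamma=1$. We symmetrize $\Lambda_2$ before decomposing it, so that its symbol is $\Gamma=\frac i4\sum_j\epsilon_jm(\xi_j)$. It suffices to prove that:
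\begin{equation}
\Big|\iint\alpha\,\pi[\Gamma]\Big|\les\int_0^te_N^2\,dt'+N^{-1/4}.
\label{goal}
\end{equation}
If a symbol is the Fourier transform of a finite measure, the corresponding expression is the integral, against this measure, of products of translates of the $\omega_j$. These translates are pieces with the same centers. This applies, with bounded mass, to the two symbols above and to $\Gamma_0(\cdot/N)$ for a fixed $\Gamma_0\in C_c^\infty(\R^4)$.

\subsubsection*{Two integrations by parts}
Let $\Xi=\sum\epsilon_j\xi_j$ and $\Omega=\sum\epsilon_j\xi_j^2$. We claim that for $\Gamma_0\in C_c^\infty(\R^4)$:
\begin{equation}
\Big|\iint\alpha\,\pi\Big[\Gamma_0(\cdot/N)\frac{\Xi}{N}\Big]\Big|+\Big|\iint\alpha\,\pi\Big[\Gamma_0(\cdot/N)\frac{\Omega}{N^2}\Big]\Big|\leq C(\Gamma_0)N^{-1/4}.
\label{ipp}
\end{equation}
By the previous remark we may drop the factor $\Gamma_0$. Since $\pi[\Xi]=-i\p_s\pi$, the first term is at most $CN^{-1}\int\|\alpha_s\|_2A_N^3\,dt'$, which is $O(N^{-1/4})$ by (\ref{disp1}).

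For the second term, let $F_j=(\p_t-i\lambda\p_s^2)\omega_j$. Then:
$$
i\lambda\,\pi[\Omega]=-\p_t\pi+\sum_jF_j^{\epsilon_j}\prod_{l\neq j}\omega_l^{\epsilon_l}.
$$
We multiply by the admissible function $\alpha/\lambda$ and integrate by parts in time. The boundary terms are $O(N)$. By (\ref{force}), the terms containing $F_j$ are at most $C\int NGA_N^2\,dt'\les N^{3/2}$. For the time derivative of $\alpha/\lambda$ we use (\ref{adm}):
$$
\Big|\int(\p_sr_1+r_2)\pi\,ds\Big|\les NA_N^3+A_N^4.
$$
Moreover (\ref{cubic}) gives $\|\D_MU\|_1\les M^{-1}(A_M+G)$ for $M\geq2$, so that:
$$
\int|U\pi|\,ds\les\|S_NU\|_\infty A_N^2+\sum_{M>N}\|\D_MU\|_1A_N^4\les(N^{1/2}+G)A_N^2.
$$
By (\ref{disp1}) the total is $O(N^{7/4})$, and (\ref{ipp}) follows. We now prove (\ref{goal}) by distinguishing three cases.

\subsubsection*{Case of a large total frequency}
Assume that $|\sum\epsilon_jx_j|>5\delta$. The spectrum of $\pi[\Gamma]$ lies in $\{|\xi|>\delta N\}$, so we may replace $\al' $ignorespaces$\alpha$ by the function $\alpha^N$ of (\ref{alphaN}). We obtain the bound $CN^{-1}\int A_N^3\,dt'\les N^{-1/4}$.

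\subsubsection*{Case of two separated pairs}
If the four pieces can be grouped into two separated pairs, (\ref{goal}) follows from the Cauchy--Schwarz inequality and (\ref{disp2}).

\subsubsection*{Remaining case}
Arrange the four centers in increasing order, and pair the first with the third and the second with the fourth. One of these pairs is not separated. Hence three centers lie in an interval of length $4\delta$. We also have $|\sum\epsilon_jx_j|\leq5\delta$.

Consider $\Lambda_1$. Up to $O(\delta)$ and to a permutation of the first three entries, $(x_1,\dots,x_4)$ is equal to $(x,x,x,3x)$ or to $(x,x,-x,x)$. By (\ref{top}), we may take $|x|\geq\frac16$ in the first case and $|x|\geq\frac12$ in the second. The values of $\Omega$ at these points are $-6x^2$ and $2x^2$. For $\delta$ small enough we thus have $|\Omega|\geq N^2/10$ when $|\xi_j/N-x_j|\leq2\delta$ for all $j$. On the product of the spectra we can therefore write $1=\Gamma_0(\cdot/N)\Omega/N^2$, with $\Gamma_0$ in a fixed finite subset of $C_c^\infty(\R^4)$. We conclude by (\ref{ipp}).

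Consider $\Lambda_2$. The four centers are then within $O(\delta)$ of each other, so (\ref{top}) gives $|\xi_j|\geq N/3$ on the spectra. If $N\geq8K$, the symbol $\Gamma$ vanishes there. Otherwise $m=m_0(\cdot/N)$, where $m_0$ is one of three fixed smooth functions. On the hyperplane $\Xi=0$ we have $\Omega=-2(\xi_1-\xi_2)(\xi_3-\xi_2)$, and therefore:
$$
\sum_j\epsilon_jm_0(\xi_j)=\Gamma_1\Omega,\qquad \Gamma_1=\frac12\int_0^1\!\!\int_0^1m_0''\big(\xi_2+\sigma(\xi_1-\xi_2)+\sigma'(\xi_3-\xi_2)\big)\,d\sigma\,d\sigma'.
$$
It follows that $\sum_j\epsilon_jm_0(\xi_j)=\Gamma_1\Omega+\Gamma_2\Xi$ on $\R^4$, with $\Gamma_2$ smooth. We truncate $\Gamma_1$ and $\Gamma_2$ outside $[-2,2]^4$, rescale, and apply (\ref{ipp}) again. \fin

On $\R$ we must also prevent the energy from escaping to spatial infinity. Let $\zeta_0$ be a real Schwartz function with spectrum in $[-1,1]$ and $\zeta_0(0)=1$. We set $\zeta(s)=\zeta_0(s/K^2)$ if $\X=\R$, and $\zeta=1$ if $\X=\T$.

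\begin{proposition}
We have:
\begin{equation}
\Big[\int\zeta|S_K\psi|^2ds\Big]_0^t=2\re\iint\zeta f\,\overline{\cM\psi}+O(\mathcal Z).
\label{flux}
\end{equation}
\label{prop6}
\end{proposition}
\pf The equation for $\psi$ gives:
$$
\frac{d}{dt}\int\zeta|S_K\psi|^2ds=2\lambda\int\zeta_s\im(\overline{S_K\psi}\,S_K\psi_s)\,ds+2\re\int F\,\overline{S_K(\zeta S_K\psi)}\,ds.
$$
The first term is $O(K^{-1})$. The function $S_K(\zeta S_K\psi)-\zeta\cM\psi$ is $O(K^{-3})$ in $L^2$ and has its spectrum in $[-3K,3K]$. By (\ref{force}), the right-hand side is thus equal to $2\re\int\zeta F\,\overline{\cM\psi}\,ds+O(G/K)$. By (\ref{G0}) and (\ref{estR}), the viscous terms of $F$ contribute $O(K\mu^{1/4})$ after integration in time. It remains to treat $V$, $Q$ and $U$.

Let $\phi$ be the convolution kernel of $\cM$ on $\R$. It is real and even, and $\int(|\phi|+|h\phi'|+K|h\phi|)\,dh\les1$. We set:
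$$
\mathcal B_\phi(s)=\int_\R\int_0^1h\,\phi(h)\,\psi(s+\sigma h)\,\bar\psi(s+\sigma h-h)\,d\sigma\,dh,
$$
and we define $\mathcal B_{\phi'}$ in the same way. We also set:
$$
\mathcal J=\im(\psi\,\overline{\cM\psi}),\qquad\mathcal E=\re(\psi\,\overline{\cM\psi}),\qquad\mathcal H=\mathcal E+\mathcal B_{\phi'}.
$$
Since $\p_s\mathcal B_\phi=\int\phi(h)\big(\psi(s+h)\bar\psi(s)-\psi(s)\bar\psi(s-h)\big)dh$, and likewise for $\phi'$, we have:
\begin{equation}
\mathcal J=\frac i2\p_s\mathcal B_\phi,\qquad 2\re(\psi_s\,\overline{\cM\psi})=\p_s(\mathcal E+\mathcal H).
\label{divform}
\end{equation}
After an integration by parts, the contribution of $V$, $Q$ and $U$ is:
$$
\iint\zeta\big(V_s\mathcal H+2Q\mathcal J+2U\mathcal J\big)+O(K^{-2}).
$$

The quantities $\mathcal J$ and $\mathcal H$ are real. Each of them is an integral of $\psi(\cdot+h)\bar\psi(\cdot+h')$ against a measure in $(h,h')$ of bounded mass, independent of time. Their symbols are:
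$$
\frac{m(\xi')-m(\xi)}{2i}\qquad\mbox{and}\qquad\frac{m(\xi)+m(\xi')}{2}-\int_0^1m_1\big(\sigma\xi+(1-\sigma)\xi'\big)\,d\sigma,
$$
where $m_1(\xi)=m(\xi)+\xi m'(\xi)$. Both symbols vanish on $[-K,K]^2$. Hence $\mathcal J$ and $\mathcal H$ vanish when $\psi$ is replaced by $S_{K/2}\psi$. Proposition \ref{prop5} then gives:
$$
\Big|\iint\zeta\re(\alpha_1\psi^2)\,\mathcal H\Big|+\Big|\iint\zeta Q\mathcal J\Big|\les\mathcal Z.
$$
The term $\mu\alpha_2|\psi|^2$ of $V_s$ contributes at most $C\mu\int\|\psi\|_\infty^2dt'\les\mu^{1/2}$. The term $\dot L/L$ is present only on $\T$, where $\zeta=1$. The symbol of $\mathcal H$ on the diagonal is $-\xi m'(\xi)$, so this term contributes $O(\int_0^te_K^2\,dt')$.

For the last term we write $U=S_KU+\sum_{M>K}\D_MU$. In the term with $S_KU$, the supports in frequency allow us to replace $\psi$ by $S_{8K}\psi$ in $\mathcal J$. We then integrate by parts with (\ref{divform}). Since $\|\mathcal B_\phi\|_\infty\les K^{-1}A_K^2$ and $\|\mathcal B_\phi\|_1\les K^{-1}$ after this replacement, (\ref{cubic}) gives the bound $CK^{-1}(A_K+G)A_K^2$ at each time. In the term with $\D_MU$ we may replace $\psi$ by $S_{4M}\psi$, which gives the bound $C\|\D_MU\|_1A_M^2$. By (\ref{cubic}) and (\ref{disp1}):
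$$
\Big|\iint\zeta U\mathcal J\Big|\les\sum_{M\geq K}M^{-1}\int_0^T(A_M+G)A_M^2\,dt'\les K^{-1/4}.
$$
This proves (\ref{flux}). \fin

\subsection{Final estimates}
\label{secfin}
We return to the sequence of Theorem \ref{theo1}. Since $\Pi$ is smooth and nonnegative, $\sqrt\Pi$ is locally Lipschitz. The energy is therefore continuous for the convergence in $H^1\times L^2$, and the initial energies are bounded.

We assume first that the densities $\rho_n$ stay in a fixed compact interval $\cK$ on $[0,T]$, and we prove (\ref{conv}) along a subsequence. We shall use the following elementary fact.
\begin{itemize}
\item[$(*)$] Consider a family of operators $\varphi\mapsto d\cdot(\varphi\circ\sigma)$. Assume that the functions $d$ are uniformly bounded and equicontinuous, and that the maps $\sigma$ are uniformly bi-Lipschitz with $\sigma(0)$ bounded. Then the images of a relatively compact subset of $L^2$ under these operators lie in a single compact subset of $L^2$.
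\end{itemize}
Indeed the operators are uniformly bounded on $L^2$, and for one continuous compactly supported function $\varphi$ the statement follows from the Ascoli theorem.

This applies to the passage from $(\p_x\rho_n,\rho_nu_n)$ to $\psi_n$, and conversely. The change of variable $x\mapsto s$ is uniformly bi-Lipschitz. It is bounded at $x=0$ because $\int_0^1s\,dy=0$ and $\frac{d}{dt}\int_0^1y\,dx=-\int_0^1\rho u\,dx$.

\subsubsection*{Strong convergence of $\psi_n$}
By $(*)$ we may assume that $\psi_n(0)$ converges in $L^2$. By (\ref{force}) and (\ref{disp1}), $\p_tS_N\psi_n$ is bounded in $L^2([0,T]\times\X)$ for each $N$ and $n$ large. After extraction, $\psi_n(t)$ thus converges weakly in $L^2$, uniformly in $t$, to a weakly continuous function $\psi_\infty(t)$. We define the defect:
$$
\mathcal D(t)=\limsup_{n\to\infty}\|\psi_n(t)-\psi_\infty(t)\|_2^2.
$$
It is a bounded measurable function. The terms containing $V$, $Q$ and $U$ in (\ref{eqpsi}) do not change the $L^2$ norm. By (\ref{estR}):
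\begin{equation}
\Big[\|\psi_n\|_2^2\Big]_0^t+2\mu_n\iint\theta_n|\p_s\psi_n|^2=2\re\iint f_n\bar\psi_n+O(\mu_n^{1/4}).
\label{mass}
\end{equation}
We subtract (\ref{flux}). For $t>0$, $K\geq\max(2,1/t)$ and $n$ large, we obtain:
\begin{equation}
\Big[\|\psi_n\|_2^2-\int\zeta|S_K\psi_n|^2ds\Big]_0^t+2\mu_n\iint\theta_n|\p_s\psi_n|^2\leq2\re\iint f_n\,\overline{(\psi_n-\zeta\cM\psi_n)}+C\mathcal Z_n.
\label{last}
\end{equation}

We let $n\to\infty$ and then $K\to\infty$. The operators $S_K\zeta S_K$ and $\zeta\cM$ are compact on $L^2$, and they converge strongly to the identity as $K\to\infty$. Hence the bracket in (\ref{last}) differs from $\|\psi_n(t)-\psi_\infty(t)\|_2^2$ by a quantity which vanishes in this double limit. For the same reason, at each time, $\psi_n-\zeta\cM\psi_n$ may be replaced by $\psi_n-\psi_\infty$.

By $(*)$, the sequence $d_{1,n}\psi_\infty+d_{2,n}\bar\psi_\infty$ is relatively compact in $L^2$ at each time. Its scalar product with $\psi_n-\psi_\infty$ therefore tends to zero. By the Fatou lemma, the first term on the right of (\ref{last}) contributes at most $C\int_0^t\mathcal D\,dt'$. Finally:
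$$
\sum_{N\geq K}e_N(\psi_n)^2\les\|\psi_n-\psi_\infty\|_2^2+\sum_{N\geq K}e_N(\psi_\infty)^2,
$$
and the last sum is bounded and tends to zero at each time as $K\to\infty$. We have proved:
$$
\limsup_{n\to\infty}\Big(\|\psi_n(t)-\psi_\infty(t)\|_2^2+2\mu_n\iint\theta_n|\p_s\psi_n|^2\Big)\leq C\int_0^t\mathcal D\,dt'.
$$
The Gronwall lemma gives $\mathcal D=0$, and then $\mu_n\int_0^T\|\psi_n\|_{H^1}^2dt\to0$. Since $\|\p_xu_n\|_2\les1+\|\psi_n\|_{H^1}$, the last term of (\ref{conv}) tends to zero.

Going back to (\ref{mass}), we now have $\|\psi_n(t)\|_2^2-\|\psi_n(t')\|_2^2=O(|t-t'|)+o(1)$, uniformly in $t$ and $t'$. If $t_n\to t$, then $\psi_n(t_n)$ converges weakly to $\psi_\infty(t)$ and the norms converge, so the convergence is strong. Consequently the set $\{\psi_n(t):n\geq1,\,t\in[0,T]\}$ is relatively compact in $L^2$.

\subsubsection*{Passage to the limit}
By $(*)$, the functions $\p_x\rho_n(t)$ and $\rho_nu_n(t)$ remain in a compact subset of $L^2(\X)$. By (\ref{NSK}) and (\ref{energy}), their time derivatives are bounded in $L^2([0,T],H^{-2})$. By the Ascoli theorem, they converge in $C([0,T],L^2)$ along a subsequence. The mass equation shows that $\rho_n-\rho_0^n$ converges in $C([0,T],H^{-1})$, and hence in $C([0,T],H^1)$. This proves (\ref{conv}).

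This convergence allows us to pass to the limit in every term of (\ref{NSK}), including $(\p_x\rho_n)^2$, and in the time integral of (\ref{energy}). The limit solves the Euler--Korteweg system on $[0,T]$ and conserves the energy.

\subsubsection*{The maximal time}
Let $(\cK_j)$ be compact intervals exhausting $\cI$, each contained in the interior of the next. We choose $\cK_1$ so that it contains the range of $\rho_0^n$ for $n$ large. For $\mu_n\leq\mu_0(\cK_j)$, let $T_{n,j}$ be the supremum of the times up to which $\rho_n$ stays in $\cK_j$. By Proposition \ref{prop1}, there is $t_j>0$ such that, for all large $n$, a density which lies in $\cK_j$ at some time stays in $\cK_{j+1}$ during the next interval of length $t_j$.

After a diagonal extraction, $T_{n,j}$ converges to some $T_j\in[0,+\infty]$ for each $j$. We set $T^*=\sup_jT_j$, so that $T^*\geq t_1>0$. The previous steps apply on $[0,T]$ for every $T<T^*$. A second diagonal extraction gives a conservative solution on $[0,T^*)$ satisfying (\ref{conv}).

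Assume that $T^*<+\infty$ and that $\rho$ stays in some $\cK_j$ on $[0,T^*)$. Choose $T\in(0,T^*)$ with $T+t_{j+1}>T^*$. By (\ref{conv}), $\rho_n$ stays in $\cK_{j+1}$ on $[0,T]$ for $n$ large. Hence $T_{j+2}\geq T+t_{j+1}>T^*$, which is a contradiction. Theorem \ref{theo1} is proved. \fin

\section{Proof of Theorem \ref{theo2} and Corollary \ref{cor1}}
Let $(\rho,u)$ be the solution given by Theorem \ref{theo1}. On $\R$, the density $\rho(t)$ has the limits $\rho_\pm$ at infinity, because $\rho(t)-\rho_0\in H^1$. On $\T$, it takes the value $\rho_\pm$ at some point, because the mass is conserved. In both cases we have, for all $t<T^*$ and $x\in\X$:
$$
\big|2\Phi(\rho(t,x))-\Phi(\rho_-)-\Phi(\rho_+)\big|\leq\int_\X\sqrt{2\kappa(\rho)\Pi(\rho)}\,|\p_x\rho|\,dx\leq E(\rho_0,u_0).
$$
If $E(\rho_0,u_0)<E_*$, then $\Phi(\rho)$ remains in a compact subset of $(\inf_\cI\Phi,\sup_\cI\Phi)$. Since $\Phi$ is nondecreasing, $\rho$ remains in a compact subset of $\cI$. By Theorem \ref{theo1} we have $T^*=+\infty$, which proves Theorem \ref{theo2}.

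In the setting of Corollary \ref{cor1}, $\Phi'(\rho)$ is comparable to $\rho^{\beta/2}$ near $0$ and to $\rho^{(\beta+\gamma)/2}$ near $+\infty$. Hence $\sup\Phi=+\infty$ when $\beta\geq-2-\gamma$, and $\inf\Phi=-\infty$ when $\beta\leq-2$. This gives $E_*=+\infty$ for $-2-\gamma\leq\beta\leq-2$, and $E_*=2\int_0^1\sqrt{2r^\beta\Pi(r)}\,dr$ for $\beta>-2$. The corollary follows from Theorem \ref{theo2}. \fin

\end{document}
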